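\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vol}{\operatorname{covol}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The complex AGM in every dimension: periods and logarithms on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

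\begin{document}
\maketitle

\begin{abstract}
Cremona and Thongjunthug showed how to obtain the periods and elliptic
logarithms of any complex elliptic curve from the arithmetic-geometric mean
(AGM). We extend this to all principally polarised abelian varieties
over~$\C$, of any dimension~$g$, and hence to all compact Riemann surfaces.
A finite algebraic search fixes the first $\log_2g+O(1)$ steps. From then on
every square root is chosen in a given quadrant, and the convergence is
quadratic, with a bound which does not depend on the variety. The method
yields the whole period lattice and the logarithm of any point. We also
extend to all~$g$ Gauss's description of the values of the AGM, and show that
the number of preliminary steps is best possible up to a factor $2+o(1)$.
\end{abstract}

\section{Introduction}
Let $A$ be a principally polarised abelian variety of dimension~$g$
over~$\C$, and let $V$ be its tangent space at the origin~$O$. The exponential
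map identifies $A(\C)$ with $V/\Lambda$, where $\Lambda$ is the \emph{period
lattice}. An element $z\in V$ mapping to $P\in A(\C)$ is a \emph{logarithm}
of~$P$. Suppose that $A$ is given algebraically. We consider two problems:
\begin{enumerate}
\item to compute $\Lambda$;
\item to compute a logarithm of a given point~$P$.
\end{enumerate}
For the Jacobian of a curve, these amount to computing the period matrix and
the Abel--Jacobi map.

For $g=1$ both were solved by Cremona and Thongjunthug \cite{CT}, building on
Cox \cite{Cox} and on Bost and Mestre \cite{BM}. They match AGM sequences with
chains of sublattices of~$\Lambda$, and prove that a simple rule for the square
roots produces periods which are minimal in their cosets. For $g=2$, Bost and
Mestre treated curves with real branch points. Dupont \cite{Dup} computed
complex period matrices with Borchardt's mean \cite{Bor}, and Kieffer
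\cite{Kie} proved that for reduced period matrices the square roots in this
method always lie in a common quadrant. Smirnov \cite{Smi} has recently given
a convergent rule for iterating Richelot isogenies of complex curves. For
larger~$g$, determinants of hyperelliptic periods have been expressed as means
of $2^g$ terms \cite{MT,SvS}. The general method of Labrande and Thom\'e
\cite{LT} takes its signs from an approximation obtained by other means, such
as numerical integration (for which see \cite{MN}). Elkies and Kieffer
\cite{EK} use duplication formulas in any dimension for the opposite problem,
in which the periods are given. We know of no AGM method, with a proved choice
of signs, which applies to all~$A$.

Two difficulties appear when $g$ is large. A step of Borchardt's mean involves
$2^g-1$ relative signs, whereas a step in a chain of isogenies offers only
$g(g+1)/2$ binary choices; so for $g\ge3$ most choices of square roots do not
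follow such a chain. Also, the limit is only a determinant of periods. We deal
with both by running the mean on points of order~$4$ as well as~$2$. The
results are as follows, and they hold without any hypothesis on~$A$.
\begin{itemize}
\item If the starting values lie in a quadrant, then taking every square root
in that quadrant always follows a chain of isogenies, whose lattices intersect
in a sublattice $L$ of rank~$g$ (Theorem~\ref{thm:right}).
\item If $2^k\ge2g+8$, a finite search among chains of length~$k$ finds
starting values which agree to within $2\%$ (Theorem~\ref{thm:exist}). Then
$L$ has least covolume in its class modulo~$2^k$
(Proposition~\ref{prop:strong}).
\item The iteration computes all of~$\Lambda$, and a logarithm of any point.
The limits from which these are read off are known to a relative error of at
most $3\cdot12^{-2^n}$ after $n\ge\log_2g+3$ steps. This is our main result,
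Theorem~\ref{thm:main}.
\item For large $g$ and most~$A$, no chain of length at most
$\frac12\log_2(g/8)$ gives values which agree to within $2\%$
(Theorem~\ref{thm:lower}).
\end{itemize}
The preliminary search is exhaustive, and its size, though independent of $A$
and of the precision, grows quickly with~$g$. We count iterations in exact
arithmetic and make no claim about bit complexity or practical speed.

The use of lattice chains is taken from \cite{CT}, the quadrant condition from
\cite{Dup,Kie}, and the extension of Borchardt's iteration to points from
\cite{LT}. The positivity used in Proposition~\ref{prop:strong} is of a kind
familiar for Gaussian sums over lattices (compare \cite{RS}), and the volume
comparison in Theorem~\ref{thm:lower} is in the spirit of Buser and Sarnak
\cite{BS}.

Sections~\ref{sec:agm} and~\ref{sec:chains} introduce AGM sequences and
lattice chains. In Section~\ref{sec:values} we find the limits of all
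sequences which come from chains, and in Section~\ref{sec:right} we justify the
choice of signs. Periods and logarithms are computed in
Sections~\ref{sec:periods} and~\ref{sec:log}. The last section contains the
lower bound and the questions which remain open.

\section{AGM Sequences}\label{sec:agm}
We write $\e(x)=\exp(2\pi ix)$, and $S[v]=v^TSv$ for a symmetric matrix~$S$.
Let
\[
 G=\tfrac14\Z^g/\Z^g,\qquad G_2=2G=\tfrac12\Z^g/\Z^g.
\]
For functions $p,a:G\to\C$, which we call \emph{vectors}, set
\[
 (p*a)(x,y)=2^{-g}\sum_{b\in G_2}p(x+b)\,a(y+b).
\]
An \emph{AGM sequence} is a sequence of vectors $(a_n)_{n\ge0}$ with
\[
 a_{n+1}(x)^2=(a_n*a_n)(x,0)\qquad(x\in G).
\]
The numbers $a_n(b)^2$ for $b\in G_2$ then follow Borchardt's recursion. When
$g=1$, the pairs $(a_n(0)^2,a_n(\frac12)^2)$ follow that of Gauss.

A \emph{quadrant} is an open sector of angle $\pi/2$ with vertex~$0$. A vector
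$a$ is \emph{good} if its values lie in a quadrant, and \emph{strongly good}
if $a(0)\ne0$ and
\[
 |a(x)-a(0)|\le|a(0)|/50\qquad(x\in G).
\]
Both notions are invariant under scaling. If $p$ and $a$ are good, all the
numbers $(p*a)(x,y)$ lie in an open half-plane bounded by a line through~$0$,
namely the product of the two quadrants. Hence there is a good vector $r$ with
$r(x)^2=(p*a)(x,0)$. It is determined up to a common sign by the rule
\[
 \Re\bigl(r(x)/r(0)\bigr)>0,
\]
and all products $r(x)r(x')$ lie in the same half-plane. We call $r$ the
\emph{right choice} for~$p*a$. If $p=a$ we fix the common sign by taking $r$
in the quadrant of~$a$. In this way each good $a_0$ determines an AGM sequence,
its \emph{right sequence}.

\begin{lemma}\label{lem:nonzero}
If the values of $a_0$ lie in the quadrant $|\arg|<\pi/4$, then
$\min_x\Re(a_n(x)^2)$ is positive and non-decreasing along the right sequence.
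In particular, no right sequence tends to zero.
\end{lemma}
\begin{proof}
The identity $\cos^2(s+t)=\cos2s\cos2t+\sin^2(s-t)$ shows that
$\Re(uv)\ge(\Re(u^2)\Re(v^2))^{1/2}$ for $u,v$ in this quadrant. Now average.
\end{proof}

For $\tau$ in the Siegel upper half-space and $z\in\C^g$, put
\[
 \theta(z,\tau)=\sum_{v\in\Z^g}\e\bigl(\tfrac12\tau[v]+v\cdot z\bigr),\qquad
 N(z,\tau)(x)=\theta(z+x,\tau/4)\quad(x\in G),
\]
and $N(\tau)=N(0,\tau)$. We need the classical duplication formula
\begin{equation}\label{eq:dup}
 \theta(z+w,2\tau)\,\theta(z-w,2\tau)
 =2^{-g}\sum_{b\in G_2}\theta(z+b,\tau)\,\theta(w+b,\tau).
\end{equation}
(The right side is a sum over pairs $v\equiv v'\pmod2$; substitute $v=s+d$,
$v'=s-d$.) It gives
\begin{equation}\label{eq:dupN}
 N(z,2\tau)(x+y)\;N(z,2\tau)(x-y)=\bigl(N(z,\tau)*N(\tau)\bigr)(x,y).
\end{equation}
In particular $(N(2^n\tau))$ is an AGM sequence, and it tends to the constant
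vector~$1$. The next lemma shows that the right choice can differ from the
values of~$\theta$ only by signs of a very special form.

\begin{lemma}\label{lem:signs}
Suppose that $N(\tau)$ is good.
\begin{enumerate}
\item The right choice for $N(\tau)*N(\tau)$ is $\pm(-1)^{q(4x)}N(2\tau)(x)$,
for some quadratic form $q$ on~$\F_2^g$.
\item If $N(2\tau)$ and $N(z,\tau)$ are also good, the right choice for
$N(z,\tau)*N(\tau)$ is proportional to $N(z+\tau u,2\tau)$, for some
$u\in\Z^g$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the two parts together, with $z=0$ in~(1). Let $r$ be the right
choice, and write $N(z,2\tau)=\varepsilon r$ with $\varepsilon:G\to\{\pm1\}$.
The right side of \eqref{eq:dupN} lies in the same open half-plane as
$r(x+y)r(x-y)$, so $\varepsilon(x+y)=\varepsilon(x-y)$. Thus $\varepsilon$ is
a function on $G/G_2\cong\F_2^g$.

Write $N(2\tau)=\varepsilon'r'$, where $(\varepsilon',r')=(\varepsilon,r)$ in
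case~(1) and $\varepsilon'=1$ in case~(2). In both cases $r'$ is good, and
\eqref{eq:dupN} at $2\tau$ reads
\[
 N(z,4\tau)(x+y)\;N(z,4\tau)(x-y)=\varepsilon(x)\varepsilon'(y)\,(r*r')(x,y).
\]
Let $s$ be the right choice for $r*r'$, and put $\phi=N(z,4\tau)/s$. Taking
$y=0$ gives $\phi(x)^2=\varepsilon(x)\varepsilon'(0)$. Hence
$\phi(x+y)\phi(x-y)=\pm1$, and comparing half-planes again shows that this sign
is $\varepsilon(x)\varepsilon'(y)$. Replacing $x$ by $x+y$, we have
\[
 \phi(x+2y)\phi(x)=\varepsilon(x+y)\varepsilon'(y).
\]
Multiply the instances $(x,y)$ and $(x,y+y')$ of this identity, and divide by
the instance $(x+2y,y')$. The left side becomes $\phi(x)^2$, so
\[
 \varepsilon(x)\varepsilon(x+y)\varepsilon(x+y')\varepsilon(x+y+y')
 =\varepsilon'(0)\varepsilon'(y)\varepsilon'(y')\varepsilon'(y+y').
\]
The second differences of $\varepsilon$ are therefore independent of~$x$. So
$\varepsilon=(-1)^f$ with $f$ a polynomial of degree at most~$2$ on~$\F_2^g$,
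which proves~(1).

In case~(2) the second differences are trivial, so
$\varepsilon(x)=\pm\e(2u\cdot x)$ for some $u\in\Z^g$. By the
quasi-periodicity of~$\theta$, the vector $N(z+\tau u,2\tau)(x)$ is
proportional to $\e(-2u\cdot x)N(z,2\tau)(x)$.
\end{proof}

\section{Lattice Chains and Theta Models}\label{sec:chains}
The polarisation is a positive Hermitian form $H$ on~$V$ whose imaginary part
is unimodular on~$\Lambda$. A \emph{Lagrangian} is a direct summand
of~$\Lambda$ of rank~$g$ on which $\Im H$ vanishes. A symplectic basis
of~$\Lambda$ identifies $V$ with $\C^g$ and $\Lambda$ with $\Z^g+\tau\Z^g$. Its
first half spans the Lagrangian $L=\Z^g$, whose covolume for~$H$ is
$\vol(L)=(\det\Im\tau)^{-1/2}$. Changing the basis by
\[
 \gamma=\begin{pmatrix}A'&B\\C&D\end{pmatrix}\in\Sp_{2g}(\Z)
\]
replaces $\tau$ by $\gamma\tau=(A'\tau+B)(C\tau+D)^{-1}$ and $L$ by
$(C\tau+D)^T\Z^g$, and multiplies the covolume by $|\det(C\tau+D)|$. Since
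$\bigwedge^g\Lambda$ is discrete, only finitely many sublattices of rank~$g$
have covolume below a given bound.

A symplectic basis determines the chain of lattices
\[
 \Lambda_n=L+2^n\Lambda=\Z^g+2^n\tau\Z^g,\qquad \bigcap_n\Lambda_n=L,
\]
and the chain of isogenies $\cdots\to A_2\to A_1\to A_0=A$, where
$A_n=V/\Lambda_n$ is principally polarised by~$2^{-n}H$. By Lefschetz's
theorem, $z\mapsto N(z,2^n\tau)$ embeds $A_n$ in~$\P^{4^g-1}$. We call
$\Lambda_n$, together with this embedding, a \emph{model of depth~$n$}. Any
non-zero multiple of $N(2^n\tau)$ is a \emph{null vector} of the model.

Let $\Gamma(4,8)$ be the group of $\gamma\equiv I\pmod4$ for which the
diagonals of $B$ and $C$ are divisible by~$8$. Sorting the series by
$v\bmod2$ expresses $N(z,\tau)(x)$ as a sum of theta functions with
half-integral characteristics at~$(2z,\tau)$. Igusa's transformation formula
\cite[Ch.~V, \S1]{Igu} therefore gives, for $\gamma\in\Gamma(4,8)$,
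\begin{equation}\label{eq:igusa}
 N\bigl((C\tau+D)^{-T}z,\gamma\tau\bigr)
 =\pm\det(C\tau+D)^{1/2}\,\e(f(z))\,N(z,\tau),
\end{equation}
where $f$ is a quadratic form and the sign is the same for all coordinates.

\subsection{The algebraic data}
Fix $k\ge0$ and put $m=2^{k+2}$. The \emph{theta coordinates of level~$m$}
on~$A$ are
\[
 Z_c(z,\tau)=\sum_{v\equiv c\ (m)}\e\bigl(\tau[v]/2m+v\cdot z\bigr),
 \qquad c\in(\Z/m\Z)^g.
\]
Translation by the $m$-torsion point $(b+\tau u)/m$ acts on them projectively by
\begin{equation}\label{eq:heis}
 (Z_c)\mapsto\bigl(\e(b\cdot c/m)\,Z_{c+u}\bigr).
\end{equation}
These are the coordinates attached to a symmetric theta structure of
level~$m$. By Mumford's theory \cite{Mum} (see also \cite{BL}) they are purely
algebraic: they can be found from any projective model of~$A$ by computing
torsion points and normalising the action of the translations. They will be
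our input, as the roots of a cubic and their square roots are in~\cite{CT}.

Let $\U$ be the group generated by the unitary maps
\[
 T_S:(Z_c)\mapsto\bigl(\e(S[c]/2m)Z_c\bigr),\qquad
 F:(Z_c)\mapsto\Bigl(m^{-g/2}\sum_{c'}\e(-c\cdot c'/m)Z_{c'}\Bigr),
\]
where $S$ runs through the symmetric integer matrices. Define also
\[
 (\Pi Z)(x)=\sum_{c\in(\Z/4\Z)^g}\e(c\cdot x)\,Z_{2^kc}\qquad(x\in G).
\]

\begin{lemma}\label{lem:group}
\begin{enumerate}
\item The group $\U$ is finite modulo scalars. It permutes transitively the
projective embeddings $Z$ attached to the symplectic bases of~$\Lambda$.
\item The number $\|Z(0,\tau)\|^2/\vol(L)$ does not depend on the basis, and
neither does $\|N(\tau)\|^2/\vol(L)$.
\item $\Pi Z(z,\tau)=N(2^kz,2^k\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T_SZ(z,\tau)=Z(z,\tau+S)$ and, by Poisson summation,
\[
 FZ(z,\tau)=\det(\tau/i)^{-1/2}\,\e\bigl(-m\tau^{-1}[z]/2\bigr)\,
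 Z(\tau^{-1}z,-\tau^{-1}).
\]
These changes of basis generate $\Sp_{2g}(\Z)$. This gives transitivity, and
the first half of~(2). The maps \eqref{eq:heis} and the $2m$-th roots of unity
generate a finite irreducible group which $\U$ normalises, so finiteness
follows from Schur's lemma. Part~(3) is immediate from the series. For $k=0$ it
shows that $\|N(\tau)\|=2^g\|Z(0,\tau)\|$, which completes~(2).
\end{proof}

Thus, if $Z(O)$ denotes the coordinates of the origin, the null vectors of
depth~$k$ are, up to scalars, the finitely many vectors $\Pi hZ(O)$ with
$h\in\U$. We shall also need two standard estimates.

\begin{lemma}\label{lem:reduced}
\begin{enumerate}
\item If $L$ has least covolume among all Lagrangians, then
$(\Im\tau)[v]\ge\sqrt3/2$ for all non-zero $v\in\Z^g$.
\item If $Y$ is positive definite and $Y[v]\ge\lambda>0$ for all non-zero
$v\in\Z^g$, then
\[
 \sum_{v\ne0}e^{-\pi Y[v]}\le
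 3^g\int_\lambda^\infty\pi(u/\lambda)^{g/2}e^{-\pi u}\,du .
\]
For $2\pi\lambda>g$ this is at most $3^ge^{-\pi\lambda}/(1-g/(2\pi\lambda))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $v$ is primitive and, after a change of basis
fixing~$L$, that $v$ is the first unit vector and $|\Re\tau_{11}|\le\frac12$.
Inversion in the first coordinate multiplies the covolume by $|\tau_{11}|$, so
$|\tau_{11}|\ge1$.

(2) By packing balls of radius $\sqrt\lambda/2$, at most
$3^g(u/\lambda)^{g/2}$ vectors have $Y[v]\le u$ when $u\ge\lambda$. Sum by
parts. For the last bound use $u/\lambda\le e^{u/\lambda-1}$.
\end{proof}

\section{The complete set of AGM values}\label{sec:values}
Let $\Sy$ be the group of symmetric integer matrices with even entries and
diagonal divisible by~$4$, and let $\Sy_2=\Sy\otimes\Z_2$. The map sending $S$
to $q_S(w)=S[w]/4\bmod2$ identifies $\Sy/2\Sy$ with the group of quadratic
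forms on~$\F_2^g$. Put
\[
 \tau^S=(\tau^{-1}+S)^{-1},\qquad j(S,\tau)=\det(S\tau+I).
\]
Then $j(S+S',\tau)=j(S',\tau^S)j(S,\tau)$ and
$(2^n\tau)^S=2^n\tau^{2^nS}$. By Poisson summation,
\[
 N(\tau)(x)=\det(\tau/4i)^{-1/2}\sum_{w\equiv4x\ (4)}\e\bigl(-\tau^{-1}[w]/8\bigr),
\]
and hence
\begin{equation}\label{eq:twist}
 N(\tau^S)(x)=\pm j(S,\tau)^{1/2}(-1)^{q_S(4x)}N(\tau)(x)\qquad(S\in\Sy).
\end{equation}

Given $S\in2\Sy_2$, choose $S_n\in2\Sy$ with
$S_n\equiv S\pmod{2^{n+1}\Sy_2}$, and set
\[
 a_n=\pm j(S_n,\tau)^{-1/2}\,N(2^n\tau^{S_n}).
\]
By \eqref{eq:twist}, $a_n$ is independent of the choice of~$S_n$, up to the
common sign, and $a_0=\pm N(\tau)$. Since we may use $S_{n+1}$ in place
of~$S_n$, this is an AGM sequence. We call it the \emph{theta sequence}
of~$(\tau,S)$. Its $n$-th term is a null vector of a model of depth~$n$, with
lattice
\[
 \Lambda_n^S=\{u+\tau w: u,w\in\Z^g,\ w\equiv Su\ (\mathrm{mod}\ 2^n)\}.
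\]
Adding $2^{n+1}S'$ to~$S$, with $S'\in\Sy$, leaves $a_0,\dots,a_n$ unchanged
and multiplies $a_{n+1}(x)$ by $(-1)^{q_{S'}(4x)}$, up to common signs. So the
choices available at each step of a theta sequence differ exactly by the signs
which appear in Lemma~\ref{lem:signs}(1).

The following theorem is the analogue of Gauss's description of the values of
the AGM \cite{Cox,CT}. The case $g=2$ has been studied by Dupont \cite{Dup} and
Jarvis \cite{Jar}.

\begin{theorem}\label{thm:gauss}
Let $(a_n)$ be the theta sequence of $(\tau,S)$.
\begin{enumerate}
\item If $S$ has an irrational entry, then $a_n\to0$.
\item If $S$ is rational, there is $\gamma\in\Gamma(4,8)$ with $S=D^{-1}C$, and
with $B$ divisible by any prescribed power of~$2$. For all~$n$,
\[
 a_n=\pm\det(C\tau+D)^{-1/2}\,N(2^n\gamma\tau).
\]
\end{enumerate}
As $S$ varies, the non-zero limits of $a_n(x)^2$ are precisely the numbers
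$\det(C\tau+D)^{-1}$ with $\gamma\in\Gamma(4,8)$.
\end{theorem}
\begin{proof}
(1) We measure all covolumes with~$H$. The basis of $\Lambda_n^S$ with period
matrix $\tau_n=2^n\tau^{S_n}$ has Lagrangian $L_n=(I+\tau S_n)\Z^g$, of
covolume $|j(S_n,\tau)|\vol(L)$. Let $L_n'$ be a Lagrangian of $\Lambda_n^S$ of
least covolume, and $\tau_n'$ a corresponding period matrix. By
Lemma~\ref{lem:group}(2), applied to $V/\Lambda_n^S$,
\[
 \frac{\|a_n\|^2}{\vol(L)}=\frac{\|N(\tau_n)\|^2}{\vol(L_n)}
 =\frac{\|N(\tau_n')\|^2}{\vol(L_n')}.
\]
By Lemma~\ref{lem:reduced}, $\|N(\tau_n')\|$ is bounded in terms of~$g$. If
$a_n$ does not tend to~$0$, then infinitely many $L_n'$ have bounded covolume,
so a single sublattice of~$\Lambda$ occurs infinitely often among them. It lies
in $\bigcap_n\Lambda_n^S=\{u+\tau w:w=Su\}$. This group then has rank~$g$, so
$S$ is rational.

(2) Now $\{u+\tau w\in\Lambda:w=Su\}$ is a Lagrangian. Extending a basis of it
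to a symplectic basis gives $\gamma\in\Sp_{2g}(\Z)$ with $C=DS$. As $(C\ D)$ has
rank $g$ modulo~$2$, $\det D$ is odd. The reduction map
$\GL_g(\Z)\to\GL_g(\Z/4\Z)$ is surjective, so we may arrange that
$D\equiv I\pmod4$. The matrix $BD^{-1}$ is symmetric and $2$-adically
integral. Multiplying $\gamma$ on the left by a translation, we may therefore
make $B$ divisible by~$8$, or by any higher power of~$2$. Then
$A'\equiv I\pmod4$ and $C\equiv S\pmod{16}$, so $\gamma\in\Gamma(4,8)$.

For any $\gamma\in\Gamma(4,8)$ with $C=DS$, the symplectic matrix
\[
 \begin{pmatrix}A'-BS_n&2^nB\\2^{-n}D(S-S_n)&D\end{pmatrix}
\]
is integral and lies in $\Gamma(4,8)$. It maps $2^n\tau^{S_n}$ to
$2^n\gamma\tau$, with automorphy factor $\det(C\tau+D)/j(S_n,\tau)$. The
formula for $a_n$ follows from~\eqref{eq:igusa}. Finally, every
$\gamma\in\Gamma(4,8)$ has $D^{-1}C\in2\Sy_2$, which gives the last assertion.
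\end{proof}

\section{Good vectors and the right choice}\label{sec:right}
\begin{theorem}\label{thm:right}
Let $a_0$ be a good null vector of a model of depth~$k$, and let $(a_n)$ be its
right sequence. Then the model comes from a symplectic basis for which
\[
 a_n=\pm M\,N(2^{k+n}\tau)\qquad\text{for all }n\ge0,
\]
with a constant $M\ne0$. In particular $a_n(x)^2\to M^2$ for every~$x$.
\end{theorem}
\begin{proof}
Start with any basis giving the model, with period matrix~$\tau_0$, and scale
so that $a_0=N(2^k\tau_0)$. Suppose that $a_0,\dots,a_n$ begin a theta sequence
for~$2^k\tau_0$. By Lemma~\ref{lem:signs}(1), $a_{n+1}$ differs from the next
term of that sequence by signs $\pm(-1)^{q(4x)}$, which we can absorb by
altering the parameter by an element of $2^{n+1}\Sy$. By induction, $(a_n)$ is
the theta sequence of $(2^k\tau_0,S)$ for some $S\in2\Sy_2$.

By Lemma~\ref{lem:nonzero} and Theorem~\ref{thm:gauss}, $S$ is rational. Take
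$\gamma$ as in Theorem~\ref{thm:gauss}(2), with $2^{k+3}\mid B$, and change the
basis of~$\Lambda$ by
\[
 \begin{pmatrix}A'&2^{-k}B\\2^kC&D\end{pmatrix}\in\Sp_{2g}(\Z).
\]
The new period matrix satisfies $2^k\tau=\gamma(2^k\tau_0)$. The lattice
$\Lambda_k$ is unchanged, and so by \eqref{eq:igusa} is the embedding of~$A_k$.
\end{proof}

We call such a basis \emph{adapted}, and its Lagrangian $L$ the lattice of
\emph{limiting periods}. The next result turns an inequality between the
computed numbers $a_0(x)$ into information about the unknown matrix~$\tau$,
with constants which do not depend on~$g$.

\begin{proposition}\label{prop:strong}
Let $a_0$ be a strongly good null vector of depth~$k$. Take an adapted basis,
and put $Y=2^{k-2}\Im\tau$. Then:
\begin{enumerate}
\item $\sum_{v\ne0}e^{-2\pi Y[v]}\le1/12$, and hence $Y[v]>1/2$ for all
non-zero $v\in\Z^g$;
\item $\det\Im\tau\ge2^{-kg}$;
\item $L$ is the unique Lagrangian of least covolume among the Lagrangians
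of~$\Lambda$ contained in $L+2^k\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
Scale so that $a_0(0)=1$, and write $\sigma=2^{k-2}\tau=X+iY$. On the disc
$|u-1|\le1/50$ we have $\Re(u^2)\ge(49/50)^2$, so $|M|\ge49/50$ by
Lemma~\ref{lem:nonzero}. Hence $|\theta(b,\sigma)|\le51/49$ for $b\in G_2$. The
substitution used for \eqref{eq:dup} gives
\[
 2^{-g}\sum_{b\in G_2}|\theta(b,\sigma)|^2
 =\sum_{s\in\Z^g}e^{-2\pi Y[s]}\sum_{d\in\Z^g}e^{-2\pi Y[d]}\,\e(2s^TXd).
\]
Each inner sum is positive, by Poisson summation. Keeping only $s=0$, we get
\[
 \sum_{d}e^{-2\pi Y[d]}\le(51/49)^2<13/12 .
\]
The terms $\pm v$ show that $Y[v]\ge(\log24)/2\pi>1/2$. This proves~(1).

Let $U$ be an integer $g\times r$ matrix of rank~$r$. Poisson summation over
$U\Z^r$ gives $\det(2U^TYU)^{-1/2}\le13/12$. So, for $r\ge1$,
\begin{equation}\label{eq:sub}
 \det\bigl(U^T(\Im\tau)U\bigr)\ge2^{-kr}\,2^r(12/13)^2>2^{-kr}.
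\end{equation}
Taking $U=I$ proves~(2).

Any other Lagrangian in $L+2^k\Lambda$ is $(C\tau+D)^T\Z^g$ for some
$\gamma\in\Sp_{2g}(\Z)$ with $C\equiv0\pmod{2^k}$ and $C$ of rank $r\ge1$.
Write $C=U_1\left(\begin{smallmatrix}C_1&0\\0&0\end{smallmatrix}\right)U_2^T$
with $U_1,U_2\in\GL_g(\Z)$ and $C_1$ non-singular of size~$r$. As $CD^T$ is
symmetric,
$U_1^{-1}DU_2=\left(\begin{smallmatrix}D_1&D_2\\0&D_4\end{smallmatrix}\right)$
with $C_1^{-1}D_1$ symmetric. If $U$ consists of the first $r$ columns
of~$U_2$, then
\[
 |\det(C\tau+D)|=|\det C_1\det D_4|\,
 \bigl|\det(U^T\tau U+C_1^{-1}D_1)\bigr|
 \ge2^{kr}\det\bigl(U^T(\Im\tau)U\bigr).
\]
This exceeds $1$ by~\eqref{eq:sub}, which proves~(3).
\end{proof}

\begin{theorem}\label{thm:exist}
If $2^k\ge2g+8$, then one of the vectors $a_0=\Pi hZ(O)$, $h\in\U$, is strongly
good. Among the strongly good ones, those with the largest~$|M|$ have limiting
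periods of least covolume among all Lagrangians of~$\Lambda$.
\end{theorem}
\begin{proof}
Take a symplectic basis whose Lagrangian has least covolume, and put
$Y=2^{k-2}\Im\tau$. By Lemma~\ref{lem:reduced}(1), part~(2) of that lemma
applies with $\pi\lambda=2^k\pi\sqrt3/8\ge1.36g+5.44$. It gives
\[
 \sum_{v\ne0}e^{-\pi Y[v]}\le1.6\,(3e^{-1.36})^ge^{-5.44}<1/101.
\]
So all values of $N(2^{k+n}\tau)$, for $n\ge0$, are within $1/101$ of~$1$.
Hence these vectors are strongly good and form a right sequence, and the basis
is adapted. By Lemma~\ref{lem:group}, $N(2^k\tau)$ is proportional to some
$\Pi hZ(O)$.

For any $h\in\U$ we have $hZ(O)=\kappa Z(0,\tau')$ for some basis, with
Lagrangian~$L'$ say. As $h$ is unitary, Lemma~\ref{lem:group}(2) shows that
$|\kappa|^2\vol(L')$ is independent of~$h$. If $\Pi hZ(O)$ is good, passing to
an adapted basis multiplies the covolume by $|\det(2^kC\tau'+D)|$, while
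$|M|^2=|\kappa|^2/|\det(2^kC\tau'+D)|$. So $|M|^2$ is inversely proportional to
the covolume of the limiting periods. The least possible covolume occurs, by the
first paragraph.
\end{proof}

\section{The Limiting Periods}\label{sec:periods}
The limit $M$ gives only a determinant. We now recover $L$ itself. In this
section and the next, $a_0$ is a strongly good null vector of depth $k\ge2$, and
the basis is adapted. We put
\[
 \sigma=2^{k-2}\tau,\qquad Y=\Im\sigma,\qquad\ip vw=v^TYw,
\]
and let $n_0$ be the least integer $n_0\ge2$ with $2^{n_0}\ge g$. By
Proposition~\ref{prop:strong},
\begin{equation}\label{eq:small}
 \sum_{w\ne0}e^{-2\pi sY[w]}\le12^{-s}\quad(s\ge1),\qquad
 Y[w]>\tfrac12\quad(w\ne0).
\end{equation}
The Fourier coefficients of a vector $p$ are
$\hat p(c)=4^{-g}\sum_{x\in G}p(x)\e(-c\cdot x)$, for $c\in(\Z/4\Z)^g$. If
$p=N(z,2^{k+n}\tau)$ and $t=2^n$, then
\begin{equation}\label{eq:fourier}
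 \hat p(c)=\sum_{v\equiv c\ (4)}\e\bigl(\tfrac t2\sigma[v]+v\cdot z\bigr).
\end{equation}
Writing $\Im z=tY\xi$, the term with index $v$ has modulus
$e^{\pi tY[\xi]}e^{-\pi tY[v+\xi]}$.

\begin{lemma}\label{lem:dominant}
In this notation, let $v_0\in\Z^g$ satisfy
$|\ip{v_0+\xi}w|\le\frac54Y[w]$ for all $w\in\Z^g$.
\begin{enumerate}
\item In \eqref{eq:fourier}, the term with index $v_0+4w$ is at most
$e^{-6\pi tY[w]}$ times the term with index~$v_0$, in modulus.
\item If $n\ge n_0$ and $|\hat p(c)|\ge|\hat p(v_0)|/\sqrt2$, then some
$v\equiv c\pmod4$ satisfies $Y[v+\xi]\le Y[v_0+\xi]+\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $8\ip{v_0+\xi}w+16Y[w]\ge6Y[w]$. With \eqref{eq:small}
it gives, omitting the common factor $e^{\pi tY[\xi]}$,
\[
 |\hat p(v_0)|\ge\tfrac{11}{12}\,e^{-\pi tY[v_0+\xi]}.
\]
Let $\rho$ be the minimum of $Y[v+\xi]$ for $v\equiv c\pmod4$. Split this class
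into $2^g$ classes modulo~$8$, and let $v'$ minimise $Y[v'+\xi]$ in one of them.
For $v=v'+8w$, the parallelogram law gives
\[
 2Y[v+\xi]\ge Y[v+\xi]+Y[v'+\xi]=2Y[v'+4w+\xi]+32Y[w]\ge2\rho+32Y[w].
\]
Hence $|\hat p(c)|\le2^g\,\frac{13}{12}\,e^{-\pi t\rho}$, with the same factor
omitted. As $t\ge g$,
\[
 \rho-Y[v_0+\xi]\le\frac{g\log2+\log(13\sqrt2/11)}{\pi t}<\frac12.\qedhere
\]
\end{proof}

Call $v\in\Z^g$ \emph{almost minimal} if $Y[v]\le Y[v']+\frac12$ for all
$v'\equiv v\pmod2$. Taking $v'=v\pm2w$ and using \eqref{eq:small}, we see that
such a vector satisfies $|\ip vw|\le\frac54Y[w]$ for all~$w$. If $v$ is
actually minimal in its class modulo~$2$, then $|\ip vw|\le Y[w]$.

\begin{lemma}\label{lem:generate}
Any set containing an almost minimal vector from each non-zero class modulo~$2$
generates~$\Z^g$.
\end{lemma}
\begin{proof}
Otherwise let $u$ be a shortest vector outside the subgroup generated. Then
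$u\notin2\Z^g$, so $u\equiv v\pmod2$ for some $v\ne\pm u$ in the set. The
vectors $(u\pm v)/2$ are non-zero, and their values of~$Y$ add up to
$\frac12(Y[u]+Y[v])\le Y[u]+\frac14$. By \eqref{eq:small} both are shorter
than~$u$, so both lie in the subgroup. But their sum is~$u$.
\end{proof}

For each non-zero $\alpha\in\F_2^g$, choose $c_\alpha\in(\Z/4\Z)^g$ reducing
to~$\alpha$ so that $|\hat a_{n_0}(c_\alpha)|$ is as large as possible. By
Lemma~\ref{lem:dominant}(2), with $\xi=0$ and $v_0$ minimal in the
class~$\alpha$, the class $c_\alpha$ contains an almost minimal
vector~$v_\alpha$.

Let $d_0$ be the derivative at $O$ of the embedding of~$A_k$, normalised to take
the value $a_0$ there. Thus each $d_0(x)$ is a linear form on~$V$, and $d_0$ is
well defined up to adding $\mu\,a_0$ with $\mu\in V^*$. Define
\begin{equation}\label{eq:tangent}
 d_{n+1}(x)=\frac{(d_n*a_n)(x,0)}{2a_{n+1}(x)},\qquad
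 \eta_{\alpha,n}=\frac{\hat d_n(c_\alpha)}{\hat a_n(c_\alpha)}
 -\frac{\hat d_n(0)}{\hat a_n(0)}\in V^*.
\end{equation}
We give $V^*$ the norm dual to~$H$.

\begin{theorem}\label{thm:L}
The forms $\eta_{\alpha,n}$ converge to $\eta_\alpha(z)=2\pi i\,v_\alpha\cdot z$,
and
\[
 \|\eta_{\alpha,n}-\eta_\alpha\|\le12^{-2^n}\|\eta_\alpha\|\qquad(n\ge n_0).
\]
The lattice of limiting periods is
\[
 L=\{z\in V:\eta_\alpha(z)\in2\pi i\Z\ \text{ for all }\alpha\}.
\]
\end{theorem}
\begin{proof}
Differentiate \eqref{eq:dupN}, with $y=0$, at $z=0$. By induction, $d_n$ is the
derivative at $0$ of $\pm M\,N(z,2^{k+n}\tau)$, plus $2^{-n}\mu\,a_n$ for a
fixed~$\mu$. So $\eta_{\alpha,n}$ is the logarithmic derivative at $z=0$ of
$\hat p(c_\alpha)/\hat p(0)$, with $p$ as in~\eqref{eq:fourier}. For
$v=v_\alpha$ or $v=0$, Lemma~\ref{lem:dominant}(1) gives
\begin{equation}\label{eq:expand}
 \hat p(v)=\e\bigl(\tfrac t2\sigma[v]+v\cdot z\bigr)
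 \Bigl(1+\sum_{w\ne0}\rho_w\,\e(4w\cdot z)\Bigr),\qquad
 |\rho_w|\le e^{-6\pi tY[w]},
\end{equation}
where the $\rho_w$ do not depend on~$z$.

Rescale the norm so that the form $w\cdot z$ has norm $Y[w]^{1/2}$ for
$w\in\Z^g$. For $t\ge4$ and $u\ge0$ we have $\sqrt u\,e^{-2\pi tu}\le1/10$. So
the logarithmic derivative at $0$ of the bracket in \eqref{eq:expand} has norm
at most
\[
 \frac{8\pi}{10}\cdot\frac{12^{-2t}}{1-12^{-3t}}\le3\cdot12^{-2t}.
\]
As $\|\eta_\alpha\|\ge2\pi/\sqrt2$, the estimate follows. The description
of~$L$ follows from Lemma~\ref{lem:generate}.
\end{proof}

\section{Abelian Logarithms and the Period Lattice}\label{sec:log}
\subsection{Coherent point sequences}
A \emph{lift} of $P\in A(\C)$ will mean a preimage of $P$ in~$A_{k+2}$. It is
given by a vector $p_2$ proportional to $N(z,2^{k+2}\tau)$, where $z$ is a
logarithm of~$P$. If $p_2$ is good, we let $p_{n+1}$ be the right choice for
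$p_n*a_n$ for all $n\ge2$, and put
\begin{equation}\label{eq:chi}
 \chi_{\alpha,n}=\frac{\hat p_n(c_\alpha)}{\hat p_n(0)}\cdot
 \frac{\hat a_n(0)}{\hat a_n(c_\alpha)}.
\end{equation}
The first point to prove is that a single logarithm accounts for the whole
sequence, which is what \cite{CT} calls coherence.

\begin{proposition}\label{prop:log}
Let $p_2$ be a good lift of~$P$. Then there is a logarithm $z$ of~$P$ such that
$p_n$ is proportional to $N(z,2^{k+n}\tau)$ for all $n\ge2$, and
\[
 \bigl|\chi_{\alpha,n}\exp(-\eta_\alpha(z))-1\bigr|\le3\cdot12^{-2^n}
 \qquad(n>n_0).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:signs}(2) and induction, $p_n$ is proportional to
$N(z_n,2^{k+n}\tau)$, where $z_2$ is a logarithm of~$P$ and
$z_{n+1}\equiv z_n\pmod{\Lambda_{k+n}}$. We are free to change $z_n$
modulo~$\Lambda_{k+n}$.

Let $n\ge n_0$ and $t=2^n$, and write $\Im z_n=tY\xi$. As $p_n$ is good,
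\[
 |\hat p_n(0)|\ge\frac{4^{-g}}{\sqrt2}\sum_x|p_n(x)|\ge\frac{|\hat p_n(c)|}{\sqrt2}
 \qquad\text{for all }c.
\]
A vector $v_0\in\Z^g$ minimising $Y[v_0+\xi]$ satisfies
$|\ip{v_0+\xi}w|\le\frac12Y[w]$. By Lemma~\ref{lem:dominant}(2), some
$v\in4\Z^g$ comes within $\frac12$ of this minimum. Add
$t\sigma v\in\Lambda_{k+n}$ to~$z_n$. Then $Y[\xi]\le Y[\xi+w]+\frac12$ for
all~$w$, so $|\ip\xi w|\le Y[w]$. In other words, writing $\Im z_n=Yy_n$, we may
assume that
\begin{equation}\label{eq:region}
 |\ip{y_n}w|\le2^nY[w]\qquad(w\in\Z^g,\ n\ge n_0).
\end{equation}
Now $y_{n+1}-y_n=2^{n+2}u$ with $u\in\Z^g$. Taking $w=u$ gives
$2^{n+2}Y[u]\le(2^{n+1}+2^n)Y[u]$, so $u=0$ and
$z_{n+1}\equiv z_n\pmod{\Z^g}$. Hence $z=z_{n_0}$ has the first property.

By \eqref{eq:region}, $|\e(4w\cdot z)|\le\exp(8\pi2^{n_0}Y[w])$. For $n>n_0$ we
have $6t-8\cdot2^{n_0}\ge2t$, so by \eqref{eq:small} the sum in
\eqref{eq:expand} has modulus at most $12^{-t}$. At $z=0$ its modulus is at most
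$12^{-3t}$. Substituting the four expansions in \eqref{eq:chi} gives the
estimate.
\end{proof}

\begin{lemma}\label{lem:lifts}
Every point of $A$ has a good lift. The logarithms which
Proposition~\ref{prop:log} attaches to the good lifts of~$O$ generate $\Lambda$
modulo~$L$.
\end{lemma}
\begin{proof}
Suppose that $\Im z=Yy$ with $|\ip yw|\le Y[w]$ for all~$w$. For $t=2^n\ge4$,
the values of $N(z,2^{k+n}\tau)$ differ from~$1$ by at most
\[
 \sum_{w\ne0}e^{-\pi(t-2)Y[w]}\le1/12 .
\]
So these vectors are all good, and each is the right choice arising from the one
before. By \eqref{eq:expand} the corresponding $\chi_{\alpha,n}$ tend to
$\exp\eta_\alpha(z)$. The logarithm attached to this lift is therefore $z$
modulo~$L$.

Adding $\tau u$ to $z$ adds $2^{2-k}u$ to~$y$, and $2^{2-k}\le1$. So every point
has a logarithm with $|\ip yw|\le\frac12Y[w]$, and hence a good lift. If $u$ is
minimal in its class modulo~$2$, the logarithm $z=\tau u$ of~$O$ also satisfies
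the hypothesis above. By Lemma~\ref{lem:generate} these $u$ generate~$\Z^g$.
\end{proof}

\subsection{The algorithm}
The lifts can be written down explicitly. By \eqref{eq:dup}, if $p$ is
proportional to $N(z,2^{k+n}\tau)$, then $N(2z,2^{k+n+1}\tau)$ is proportional to
\[
 (\psi_np)(x)=(p*p)(x,0)/a_{n+1}(x).
\]
The denominators are non-zero because $a_{n+1}$ is good. Together with
Lemma~\ref{lem:group}(3), this shows that the lifts of $P$ are the vectors
$\psi_1\psi_0\Pi Z(Q)$ with $mQ=P$. Once one such $Q$ is known, the others are
given by~\eqref{eq:heis}. For $P=O$ we may take $Q=O$.

\begin{algorithm}[Periods and logarithms]\label{algo}
Let $k\ge2$ and $m=2^{k+2}$.

\medskip\noindent\textbf{Input:} Theta coordinates of level~$m$ for~$A$: the
origin $Z(O)$, the derivative $dZ$ at~$O$ in any basis of~$V$, and, if a
logarithm of $P$ is wanted, $Z(Q)$ for one point $Q$ with $mQ=P$.
\begin{enumerate}
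\item Find $h\in\U$ such that $\Pi hZ(O)$ is strongly good, and apply $h$ to all
the input. Set $a_0=\Pi Z(O)$ and $d_0=2^{-k}\Pi\,dZ$.
\item Compute the right sequence $(a_n)$, choose the $c_\alpha$ at step~$n_0$,
and compute $d_n$ and $\eta_{\alpha,n}$ by~\eqref{eq:tangent}.
\item List the lifts of $O$ and of~$P$. Keep all the good lifts of~$O$ and one
good lift of~$P$.
\item For each lift $p_2$ kept, let $p_{n+1}$ be the right choice for $p_n*a_n$,
and compute $\chi_{\alpha,n}$ by~\eqref{eq:chi}.
\end{enumerate}
\textbf{Output:} The limits $\eta_\alpha=\lim\eta_{\alpha,n}$ and, for each lift
kept, $\chi_\alpha=\lim\chi_{\alpha,n}$.
\end{algorithm}

\begin{theorem}[Periods and logarithms of abelian varieties over $\C$]
\label{thm:main}
Let $A$ be any principally polarised abelian variety of dimension~$g$
over~$\C$. If $2^k\ge2g+8$, then Step~1 of Algorithm~\ref{algo} succeeds.
Whenever it succeeds, the following hold for any choice of~$h$.
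\begin{enumerate}
\item The set $L=\{z\in V:\eta_\alpha(z)\in2\pi i\Z\text{ for all }\alpha\}$ is
a Lagrangian of~$\Lambda$. It is the unique one of least covolume in
$L+2^k\Lambda$.
\item Every point $P$ has a good lift. For any good lift, the equations
\[
 \exp\eta_\alpha(z)=\chi_\alpha\qquad(0\ne\alpha\in\F_2^g)
\]
have a unique solution $z$ modulo~$L$, and $z$ is a logarithm of~$P$.
\item The period lattice $\Lambda$ is generated by $L$ and the solutions
attached to the good lifts of~$O$.
\item For $n>n_0$, the relative errors in $\eta_{\alpha,n}$ and
$\chi_{\alpha,n}$ are at most $3\cdot12^{-2^n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Step~1 succeeds by Theorem~\ref{thm:exist}. The vector $d_0$ is the derivative
required in Section~\ref{sec:periods}, by Lemma~\ref{lem:group}(3). Part~(1) is
Theorem~\ref{thm:L} with Proposition~\ref{prop:strong}(3). Parts (2) and~(3)
follow from Proposition~\ref{prop:log} and Lemma~\ref{lem:lifts}, and part~(4)
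from Theorem~\ref{thm:L} and Proposition~\ref{prop:log}.
\end{proof}

\begin{remark}
Passing from generators to a $\Z$-basis is a matter of integer linear algebra,
with coefficients bounded in terms of $g$ and~$k$. Indeed, the $v_\alpha$ lie in
$\frac52$ times the Voronoi cell of~$Y$, which has volume~$1$, so any $g$ of
them have determinant at most $g!\,(5/4)^g$. The generators of $\Lambda/L$ are
bounded in the same way by~\eqref{eq:region}.
\end{remark}

\begin{remark}
The principal polarisation is no real restriction. Any abelian variety
over~$\C$ is the image of a principally polarised one under an isogeny. Its
period lattice is obtained by adjoining logarithms of the points of the kernel,
and a logarithm of a point is given by a logarithm of any preimage.
\end{remark}

\begin{remark}
For $g=1$ there is a single form, $\eta(z)=2\pi iz/w_1$, where $w_1$ is a
limiting period. The equation $\exp\eta(z)=\chi$ takes the place of the
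arctangent formula of~\cite{CT}. In that case the algorithm of \cite{CT} is
simpler, since it needs no search.
\end{remark}

\section{The number of preliminary steps}
One might hope that, as in dimension~$1$, a bounded number of preliminary steps
would always suffice in Step~1. This is false. Give the moduli space of
principally polarised abelian varieties the probability measure proportional to
$dX\,dY/(\det Y)^{g+1}$, where now $\tau=X+iY$.

\begin{theorem}\label{thm:lower}
For all sufficiently large~$g$, the varieties which have a strongly good null
vector of some depth $k\le\frac12\log_2(g/8)$ form a set of measure at most
$e^{-g^2/32}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:strong}(2), such a variety has a period matrix with
$\det Y\ge\Delta=(g/8)^{-g/2}$. We may take $Y$ to be Minkowski reduced and the
entries of $X$ to lie in $[-\frac12,\frac12]$. By Minkowski \cite{Min}, the
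reduced $Y$ with $\det Y\le u$ have Euclidean volume $W_gu^{(g+1)/2}$, and by
Siegel \cite{Sie} the moduli space has volume~$V_g$, where
\[
 W_g=\frac2{g+1}\prod_{j=2}^g\pi^{-j/2}\,\Gamma(j/2)\,\zeta(j),\qquad
 V_g=2\prod_{j=1}^g\pi^{-j}\,\Gamma(j)\,\zeta(2j).
\]
The measure of our set is therefore at most
\[
 \frac{W_g}{V_g}\int_\Delta^\infty u^{-(g+1)}\,d\bigl(u^{(g+1)/2}\bigr)
 =\frac{W_g}{V_g}\,\Delta^{-(g+1)/2}.
\]
Stirling's formula gives
\[
 \log\frac{W_g}{V_g}=\sum_{j=1}^g\frac j2\log\frac{\pi e}{2j}+O(g\log g)
 =\frac{g^2}4\log\frac{\pi e^{3/2}}{2g}+O(g\log g).
\]
So the logarithm of the measure is at most
$\frac14g^2\log(\pi e^{3/2}/16)+O(g\log g)$. Finally,
$\log(\pi e^{3/2}/16)<-0.127<-1/8$.
\end{proof}

The theorem applies to every theta sequence, however its signs are chosen. Let
$k(g)$ be the least depth at which every $A$ of dimension~$g$ has a strongly
good null vector. For large~$g$, Theorems~\ref{thm:exist} and~\ref{thm:lower}
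give
\[
 \tfrac12\log_2(g/8)<k(g)\le\lceil\log_2(2g+8)\rceil .
\]
So $k(g)$ has order exactly $\log g$, but we have not determined the constant.
We also do not know whether the search in Step~1, over a group of order
$2^{O(g^2\log g)}$ modulo scalars, can be replaced by a rule which makes the
first $k$ choices one at a time.

\end{document}
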